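# A short proof of the mesoscale dipole approximation for domains with many Neumann holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya, Movchan and Nieves approximated the solution of the Poisson equation in a three-dimensional domain with many small Neumann holes by a sum of dipole fields, and estimated the energy of the remainder. We give a short, self-contained proof of their theorem, treating the whole space and general domains together. It uses orthogonal projections, spherical harmonics and a reflection across a sphere. All constants are explicit and independent of the shapes of the holes.

## 1. The theorem

### 1.1. Setting

Let $\Omega\subseteq\mathbb R^3$ be a domain with Dirichlet Green function $G$. Put $H(x,y)=(4\pi|x-y|)^{-1}-G(x,y)$, so that $H=0$ if $\Omega=\mathbb R^3$. The holes $F_1,\dots,F_N$ are bounded Lipschitz open sets with disjoint closures in $\Omega$, with marked points $O_j\in F_j$. The perforated domain is $\Omega_N=\Omega\setminus\bigcup_j\overline{F_j}$. We write $\|\cdot\|_U$ for the $L^2(U)$ norm.

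Let $f\in L^\infty(\Omega)$ have compact support away from the holes. Let $u$ be the variational solution of
$$
-\Delta u=f\ \text{ in }\Omega_N,\qquad u=\psi\ \text{ on }\partial\Omega,\qquad \partial_nu=0\ \text{ on each }\partial F_j .
$$
For $\Omega=\mathbb R^3$, the Dirichlet condition is replaced by decay at infinity. Let $v$ solve the same problem without holes.

The *dipole field* $D_k=(D_{k,1},D_{k,2},D_{k,3})$ is harmonic in $\mathbb R^3\setminus\overline{F_k}$, decays at infinity, and satisfies $\partial_nD_k=n$ on $\partial F_k$. The *polarization matrix* is the symmetric matrix
$$
(Q_k)_{il}=-|F_k|\,\delta_{il}-\int_{\mathbb R^3\setminus F_k}\nabla D_{k,i}\cdot\nabla D_{k,l}. \tag{1}
$$
Equivalently, it is the leading coefficient of $D_k$ at infinity, as we check after Lemma 4.

Put $Q=\operatorname{diag}(Q_1,\dots,Q_N)$ and $\Theta=(\nabla v(O_j))_{j=1}^N$. Let $S$ be the matrix with $3\times3$ blocks
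$$
S_{jk}=(\nabla_x\otimes\nabla_y)G(O_j,O_k)\quad(j\ne k),\qquad S_{jj}=0 .
$$
The coefficients $C=(C_1,\dots,C_N)\in\mathbb R^{3N}$ and the remainder $R$ are defined by
$$
(I+SQ)\,C=-\Theta, \tag{2}
$$
$$
u=v+\sum_{k=1}^N C_k\cdot\big\{D_k-Q_k\nabla_yH(\cdot,O_k)\big\}+R . \tag{3}
$$

### 1.2. Previous results

**Theorem A** (Maz'ya, Movchan and Nieves [1, Theorems 1 and 3]). *Let $\varepsilon$ be the largest diameter of a hole and $2d$ the smallest distance between the points $O_j$. Assume that:*

- *the holes lie in an open set $\omega\subset\Omega$ of diameter $1$, at distance at least $2d$ from $\partial\omega$;*
- *$\omega$ is at distance at least $\delta_0>0$ from $\partial\Omega\cup\operatorname{supp}f$;*
- *the sets $\varepsilon^{-1}F_j$ are uniformly Lipschitz, and the eigenvalues of $-Q_j$ are uniformly comparable to $\varepsilon^3$.*

*If $\varepsilon<cd$, with $c$ a sufficiently small absolute constant, then $I+SQ$ is invertible and*
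$$
\|\nabla R\|_{\Omega_N}^2\le \mathrm{const}\,\big(\varepsilon^{11}d^{-11}+\varepsilon^5d^{-3}\big)\,\|\nabla v\|^2_\Omega .
$$

The constant depends on $\delta_0$. This dependence is left implicit in [1], and it is unavoidable (see Section 5).

The mesoscale method, including the device of spreading point sources over balls by the mean value theorem, comes from Maz'ya and Movchan [2]; see also the monograph [3]. The method of [1] was later adapted to elasticity [4] and to transmission problems [5]. I know of no essentially different proof of Theorem A.

Related tools appear in work on suspensions and composites. Höfer and Velázquez [6] and Höfer [7] analyse the method of reflections through orthogonal projections. Hillairet and Wu [8] and Höfer [7] control dipole interactions uniformly in $N$ by Calderón–Zygmund estimates, and [8] has shape-independent bounds for a single particle. The first inequality of Lemma 2 below is therefore known in substance. Duerinckx and Gloria [9] combine energy estimates with the mean value property. Representing an inclusion by a polarization field, and projecting that field onto gradients, is classical [10]. No result from these works is used in the proof.

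### 1.3. What is new

The main contribution is the proof. In particular, Lemma 2 obtains both the bound on $S$ and the error of replacing holes by point dipoles from one self-adjoint contraction, without pointwise kernel estimates. The proof also gives a stronger statement.

**Theorem B.** *Let $0<2\varepsilon\le d\le\delta$. Suppose that the balls $B(O_j,d)$ are pairwise disjoint and that, for every $j$,*
$$
\overline{F_j}\subset B(O_j,\varepsilon),\qquad B(O_j,\delta)\subset\Omega\setminus\operatorname{supp}f .
$$
*Then $I+SQ$ is invertible, its inverse has Euclidean operator norm at most $3/2$, and*
$$
\|\nabla R\|_{\Omega_N}\le 12\Big(\frac\varepsilon d\Big)^{3/2}\Big[\Big(\frac\varepsilon d\Big)^4+\frac\varepsilon\delta\Big]\,\|\nabla v\|_\Omega . \tag{4}
$$

No uniform Lipschitz bound, eigenvalue condition or bound on the diameter of the cloud is required.

**Theorem B implies Theorem A, with $c=1/2$.** Under the hypotheses of Theorem A we have $\overline{F_j}\subset B(O_j,\varepsilon)$, and the balls $B(O_j,d)$ are disjoint and lie in $\omega$. So Theorem B applies with $\delta=\max(d,\delta_0)$. Squaring (4) gives
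$$
\|\nabla R\|_{\Omega_N}^2\le 288\,\big(\varepsilon^{11}d^{-11}+\delta_0^{-2}\,\varepsilon^5d^{-3}\big)\,\|\nabla v\|_\Omega^2 .
$$

## 2. Notation and weak formulations

Assume the hypotheses of Theorem B. Put
$$
b_j=B(O_j,\varepsilon),\qquad B_j=B(O_j,d),\qquad \beta=|b_j|,
$$
$$
t=\varepsilon/d,\qquad s=\varepsilon/\delta,\qquad \mu=2\sqrt2\,s\,t^{3/2}.
$$
Thus $s\le t\le 1/2$. We work in $L^2=L^2(\mathbb R^3;\mathbb R^3)$, with norm $\|\cdot\|$, and extend $\nabla v$ by zero outside $\Omega$. A vector field is called harmonic if its components are harmonic.

**Weak formulations.** Let $V\subseteq V_0\subset L^6(\mathbb R^3)$ be the completions of $C_c^\infty(\Omega)$ and $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla\varphi\|$. Extend $u$ and $D_k$ into the holes as $H^1_{\rm loc}$ functions in any way; no bound on these extensions is needed. Then $u-v\in V$ and
$$
\int_{\Omega_N}\nabla(u-v)\cdot\nabla\varphi=\sum_j\int_{F_j}\nabla v\cdot\nabla\varphi\qquad(\varphi\in V), \tag{5}
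$$
because $\int_{\Omega_N}\nabla u\cdot\nabla\varphi=\int f\varphi=\int_\Omega\nabla v\cdot\nabla\varphi$. For $c\in\mathbb R^3$, the function $w=c\cdot D_k\in V_0$ satisfies
$$
\int_{\mathbb R^3\setminus F_k}\nabla w\cdot\nabla\varphi+\int_{F_k}c\cdot\nabla\varphi=0\qquad(\varphi\in V_0). \tag{6}
$$

**Projections onto gradients.** Let $P$ and $P_0$ be the orthogonal projections of $L^2$ onto $\nabla V$ and $\nabla V_0$. Thus $Ph=\nabla z$, where $z\in V$ solves $\Delta z=\operatorname{div}h$ in $\Omega$.

Since $V\subseteq V_0$, the difference $L=P_0-P$ is also an orthogonal projection. Each $Lh$ is a gradient orthogonal to $\nabla V$, so in $\Omega$ it is the gradient of a harmonic function. If $\Omega=\mathbb R^3$, then $L=0$.

For $h$ with compact support in $\Omega$, the definition of the Green function gives, in $\Omega$,
$$
Ph=\nabla\!\int\nabla_yG(\cdot,y)\cdot h(y)\,dy,\qquad Lh=\nabla\!\int\nabla_yH(\cdot,y)\cdot h(y)\,dy . \tag{7}
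$$

**Local projections.** Let $\chi$ be multiplication by the indicator of $\bigcup_jb_j$. Let $\Pi h$ equal the mean of $h$ over $b_j$ on each $b_j$, and zero elsewhere. Then $\chi$, $\Pi$ and $\chi-\Pi$ are orthogonal projections on $L^2$.

## 3. Four lemmas

**Lemma 1 (harmonic fields on small balls).** *If $h\in L^2$ is harmonic in $B(O_j,r)$, where $r\ge\varepsilon$, then*
$$
\|h\|_{b_j}\le(\varepsilon/r)^{3/2}\|h\|_{B(O_j,r)},\qquad \|h-\Pi h\|_{b_j}\le(\varepsilon/r)^{5/2}\|h\|_{B(O_j,r)}. \tag{8}
$$
*If $h$ is harmonic in every $B(O_j,\delta)$, then*
$$
\|(\chi-\Pi)h\|\le\mu\|h\| . \tag{9}
$$

*Proof.* Expand $h$ in homogeneous harmonic polynomials centred at $O_j$. Terms of different degrees are orthogonal on spheres, so
$$
\|h\|^2_{B(O_j,\tau)}=\sum_{n\ge0}a_n\tau^{2n+3}\quad(\tau\le r),\qquad a_n\ge0 .
$$
On $b_j$ we have $\Pi h=h(O_j)$, and subtracting this removes the term $n=0$. This proves (8).

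If $x\in B(O_j,\delta)$, then $B_j\subset B(x,2\delta)$. Hence $x$ lies in at most $(2\delta/d)^3$ of the balls $B(O_j,\delta)$. Square the second inequality in (8) with $r=\delta$ and sum over $j$. Since $s^5(2\delta/d)^3=\mu^2$, we obtain (9). ∎

**Lemma 2 (interaction).** *The operator $K=\sum_{j\ne k}1_{B_j}P\,1_{B_k}$ satisfies*
$$
\|\Pi K\Pi\|\le t^3,\qquad \|\chi K\chi-\Pi K\Pi\|\le2t^4 .
$$

*Proof.* With $B=\bigcup_jB_j$, we have
$$
K=1_BP\,1_B-\sum_j1_{B_j}P\,1_{B_j}.
$$
This is a difference of two self-adjoint operators lying between $0$ and $I$. Hence $K=K^*$ and $\|K\|\le1$.

On $B_j$, the field $Kh=P(1_{B\setminus B_j}h)$ is the gradient of a harmonic function. Let $E$ be the orthogonal projection onto the closed subspace of fields harmonic in every $B_j$. Then $K=EK$, and taking adjoints gives $K=EKE$. By (8) with $r=d$,
$$
\|\Pi E\|\le\|\chi E\|\le t^{3/2},\qquad\|(\chi-\Pi)E\|\le t^{5/2}.
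$$
The adjoints $E\Pi$, $E\chi$ and $E(\chi-\Pi)$ obey the same bounds. Both claims now follow by substituting $K=EKE$ in $\Pi K\Pi$ and in
$$
\chi K\chi-\Pi K\Pi=(\chi-\Pi)K\chi+\Pi K(\chi-\Pi). \qquad ∎
$$

**Lemma 3 (reflection).** *Fix $j$. For $\varphi\in V_0$, let $\varphi^*=\varphi$ outside $b_j$, and let*
$$
\varphi^*(O_j+r\theta)=\varphi\big(O_j+(2\varepsilon-r)\theta\big)\qquad(0<r<\varepsilon,\ |\theta|=1).
$$
*Then $\varphi^*-\varphi\in H_0^1(b_j)$ and $\|\nabla\varphi^*\|_{b_j}\le\|\nabla\varphi\|_{B_j\setminus b_j}$. Moreover, every divergence-free field $e\in L^2(b_j;\mathbb R^3)$ satisfies*
$$
\Big|\int_{F_j}e\cdot\nabla\varphi\Big|\le\sqrt2\,\|e\|_{b_j}\,\|\nabla\varphi\|_{B_j\setminus F_j}. \tag{10}
$$

*Proof.* First let $\varphi$ be smooth. In polar coordinates about $O_j$,
$$
\int_{b_j}|\nabla\varphi^*|^2=\int_\varepsilon^{2\varepsilon}\!\!\int_{|\theta|=1}\Big((2\varepsilon-r)^2|\partial_r\varphi|^2+|\nabla_\theta\varphi|^2\Big)\,d\theta\,dr\le\int_{B_j\setminus b_j}|\nabla\varphi|^2,
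$$
since $2\varepsilon-r\le r$ on this range and $2\varepsilon\le d$. The function $\varphi^*$ is bounded, is locally Lipschitz away from $O_j$, and has finite energy. So it lies in $H^1(b_j)$, and it equals $\varphi$ on $\partial b_j$. The first two assertions follow for all $\varphi\in V_0$ by density.

Since $e$ is divergence-free, $\int_{b_j}e\cdot\nabla(\varphi^*-\varphi)=0$. That is,
$$
\int_{F_j}e\cdot\nabla\varphi=\int_{b_j}e\cdot\nabla\varphi^*-\int_{b_j\setminus F_j}e\cdot\nabla\varphi .
$$
The right side is at most $\|e\|_{b_j}\big(\|\nabla\varphi\|_{B_j\setminus b_j}+\|\nabla\varphi\|_{b_j\setminus F_j}\big)$ in modulus, which gives (10). ∎

**Lemma 4 (a source for one dipole field).** *Let $c\in\mathbb R^3$ and $w=c\cdot D_k$, and let $w^*$ be the reflection of $w$ in $b_k$. Let $\sigma$ equal $\nabla w$ outside $F_k$ and $c$ in $F_k$. Then $g=\nabla w^*-\sigma$ vanishes outside $b_k$, and*
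$$
P_0\sigma=0,\qquad P_0g=\nabla w^*,\qquad \int g=Q_kc,\qquad\|g\|^2\le6\beta|c|^2 .
$$
*In particular, $\|Q_k\|\le\sqrt6\,\beta$.*

*Proof.* Outside $b_k$, both $\nabla w^*$ and $\sigma$ equal $\nabla w$. Equation (6) says that $P_0\sigma=0$, and so $P_0g=\nabla w^*$.

Since $w^*-w\in H^1_0(b_k)$, we have $\int g=\int_{F_k}(\nabla w-c)$. Equation (6) for $D_{k,i}$, tested with $w$, gives
$$
\int_{F_k}\partial_iw=-\int_{\mathbb R^3\setminus F_k}\nabla D_{k,i}\cdot\nabla w .
$$
By (1), it follows that $\int g=Q_kc$.

Take $\varphi=w$ in (6) and apply (10) with $e=c$. This gives $\|\nabla w\|^2_{\mathbb R^3\setminus F_k}\le2\beta|c|^2$, so $\|\sigma\|^2\le3\beta|c|^2$. By Lemma 3,
$$
\|g\|\le\|\sigma\|_{B_k\setminus b_k}+\|\sigma\|_{b_k}\le\sqrt2\,\|\sigma\|\le\sqrt{6\beta}\,|c| .
$$
Finally, $|Q_kc|\le\beta^{1/2}\|g\|$ by the Cauchy–Schwarz inequality. ∎

The lemma shows that $w(x)=\int\nabla_y(4\pi|x-y|)^{-1}\cdot g(y)\,dy$ outside $b_k$. Hence
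$$
D_k(x)=\frac{Q_k(x-O_k)}{4\pi|x-O_k|^3}+O(|x|^{-3})\qquad(|x|\to\infty).
$$
This confirms that (1) is the polarization matrix of [1]. The expansion is not used below.

## 4. Proof of Theorem B

Write $A=\|\nabla v\|_\Omega$. The function $v$ is harmonic in every $B(O_j,\delta)$.

**Step 1: the linear system.** Off the diagonal, $G$ is harmonic in each variable. So (7) and the mean value theorem in $y$ and in $x$ give, for every $h\in L^2$,
$$
\Pi K\Pi h=\sum_kS_{jk}\int_{b_k}h\qquad\text{on }b_j . \tag{11}
$$
Thus $\beta S$ is the matrix of $\Pi K\Pi$ on the range of $\Pi$, and Lemma 2 gives $\|S\|\le t^3/\beta$. By Lemma 4,
$$
\|SQ\|\le\sqrt6\,t^3\le\sqrt6/8<1/3 .
$$
Hence $I+SQ$ is invertible, and its inverse has norm at most $3/2$.

Let $w_k$, $w_k^*$, $\sigma_k$ and $g_k$ be given by Lemma 4 with $c=C_k$, and put $g=\sum_kg_k$. By (8) with $r=d$, we have $\beta^{1/2}|\Theta|=\|\Pi\nabla v\|\le t^{3/2}A$. The $g_k$ have disjoint supports, so
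$$
\|g\|\le\sqrt{6\beta}\,|C|\le\tfrac32\sqrt{6\beta}\,|\Theta|\le4\,t^{3/2}A . \tag{12}
$$

**Step 2: an exact error identity.** We first use a boundary correction that satisfies the Dirichlet condition exactly. Define $\eta\in V_0$ by $\nabla\eta=Lg$, and put
$$
W=\sum_kw_k-\eta,\qquad\rho=u-v-W .
$$
The function $\sum_kw_k^*-\eta\in V_0$ has gradient $P_0g-Lg=Pg$, so it lies in $V$. Since $w_k-w_k^*\in H_0^1(b_k)$, both $W$ and $\rho$ lie in $V$.

The field $J=\sum_k\sigma_k-Lg$ is orthogonal to $\nabla V$ and equals $\nabla W$ in $\Omega_N$. Therefore
$$
-\int_{\Omega_N}\nabla W\cdot\nabla\rho=\sum_j\int_{F_j}J\cdot\nabla\rho .
$$
Adding (5) with $\varphi=\rho$ gives
$$
\|\nabla\rho\|_{\Omega_N}^2=\sum_j\int_{F_j}(\nabla v+J)\cdot\nabla\rho . \tag{13}
$$

On $F_j$ we have $\sigma_j=C_j$, and $\sigma_k=P_0g_k=Pg_k+Lg_k$ for $k\ne j$. So, on the holes, $\nabla v+J$ agrees with the field $e$ defined by
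$$
e=\nabla v+C_j+Kg-Lg_j\quad\text{on }b_j,\qquad e=0\quad\text{outside }\textstyle\bigcup_jb_j .
$$
Each of these four terms is divergence-free in $b_j$. Apply (10) to each term of (13), and then the Cauchy–Schwarz inequality to the sum. The balls $B_j\subset\Omega$ are disjoint, so
$$
\|\nabla\rho\|_{\Omega_N}\le\sqrt2\,\|e\| . \tag{14}
$$

**Step 3: the size of $e$.** By (11) and $\int g_k=Q_kC_k$, the system (2) says that $C_j=-\Pi\nabla v-\Pi K\Pi g$ on $b_j$. Since $g=\chi g$, it follows that
$$
e=(\chi-\Pi)\nabla v+(\chi K\chi-\Pi K\Pi)\,g-\sum_j1_{b_j}Lg_j .
$$

- The first term has norm at most $\mu A$, by (9).
- The second has norm at most $2t^4\|g\|\le8t^{11/2}A$, by Lemma 2 and (12).
- For the third, (8) with $r=\delta$ gives $\|Lg_j\|_{b_j}\le s^{3/2}\|g_j\|$. So its norm is at most $s^{3/2}\|g\|\le4s^{3/2}t^{3/2}A\le\mu A$, because $s\le1/2$.

Thus
$$
\|e\|\le(2\mu+8t^{11/2})A . \tag{15}
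$$

**Step 4: from $\rho$ to $R$.** By (3) and the symmetry of $Q_k$,
$$
R-\rho=\sum_kQ_kC_k\cdot\nabla_yH(\cdot,O_k)-\eta\qquad\text{in }\Omega_N .
$$
By (7) and the mean value theorem in $y$, the sum has gradient $L\Pi g$. Hence
$$
\nabla(R-\rho)=-L(\chi-\Pi)g\qquad\text{in }\Omega_N.
$$
Every field in the range of $L$ is harmonic in $\Omega$. Taking adjoints and using (9), we get
$$
\|L(\chi-\Pi)\|=\|(\chi-\Pi)L\|\le\mu .
$$
Also $\|g\|\le\sqrt2\,A$, by (12) and $t\le1/2$. Together with (14) and (15), this gives
$$
\|\nabla R\|_{\Omega_N}\le\sqrt2\,(2\mu+8t^{11/2})A+\sqrt2\,\mu A=\big(12\,s\,t^{3/2}+8\sqrt2\,t^{11/2}\big)A .
$$
Since $8\sqrt2<12$, this proves (4). ∎

## 5. Remarks

**Comparison with the original proof.**

| Task | In [1] | Here |
|---|---|---|
| One hole | Quoted far-field expansion; assumed eigenvalue bounds | Lemma 4 |
| Invertibility | Distributional identity for a double singular integral, then a bound written out for equal spherical holes | $0\le P\le I$ and Lemma 1 |
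| Energy estimate | Auxiliary functions, cutoffs, uniform extension theorem, Poincaré inequalities | Identity (13) and the reflection |
| Interaction error | Pointwise kernel bounds; double sums compared with integrals | The same lemma that gives invertibility |
| Outer boundary | A second version of the algebraic and energy arguments | The projection $L=P_0-P$ |

The proof also explains the exponent $11=3+3+5$. In the squared norm, the source $g$ contributes $t^3$. The two ends of the interaction contribute $t^3$ and $t^5$, because the system (2) removes the constant term at one end.

**The dependence on $\delta_0$ is necessary.** In [1], this dependence enters through the interior estimate for the second derivatives of $v$. The following example shows that it cannot be removed.

Take $\Omega=\mathbb R^3$ and two spherical holes of diameter $\varepsilon$, centred at $O_1=0$ and $O_2=(0,0,2d)$. Fix $\zeta\in C_c^\infty(B(0,7))$ with $\zeta=1$ on $B(0,6)$. Put $v=x_1x_2\,\zeta(x/d)$ and $f=-\Delta v$. For small $d$, the hypotheses of Theorem A hold with $\delta_0=d$, taking for $\omega$ the union of $B(0,5d)$ and a small distant ball that makes the diameter $1$.

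Here $\Theta=0$, so $C=0$ and $R=u-v$. Testing (5) with $\varphi=x_1x_2\,\zeta(7x/\varepsilon)$ bounds $\|\nabla R\|^2_{\Omega_N}$ below by a positive absolute constant times $\varepsilon^5$. On the other hand, $\|\nabla v\|^2$ is a constant times $d^5$. The ratio of these energies is therefore at least a constant times $t^5$. But
$$
\varepsilon^{11}d^{-11}+\varepsilon^5d^{-3}=t^5(t^6+d^2)=o(t^5)\qquad\text{as }t,d\to0 .
$$
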